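\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{quest}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cl}{c_{\log}}

\title{Counting Unrestricted Hartree--Fock Solutions via Complete Quadrics}
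\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hartree--Fock equations describe the critical points of a quadratic energy on a variety of orthogonal projectors. We find the number of their complex solutions, for a general Hamiltonian, in the unrestricted and in the spin-orbital theory, for every number of electrons and of basis functions. The unrestricted and many-electron counts were left open by Burton, Gross and Thom, who solved the restricted problem for two electrons. We compactify the variety of projectors by complete quadrics, and show that one further toric modification removes the base locus of the energies. The number of solutions is then an integral over a Weyl chamber, against an explicit measure that has components on the walls, and we evaluate it in closed form. We also find its asymptotic value when the number $n\geq3$ of electrons is fixed and the number $M$ of basis functions grows: it is an explicit constant times $3^{nM}$ times a power of $M$.
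\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and motivation}

Hartree--Fock theory approximates the states of a system of electrons by single Slater determinants. The resulting equations are nonlinear and have many solutions, which leads to questions such as the following.

\begin{quest}\label{Q1}
How many solutions do the restricted Hartree--Fock equations have, for two electrons and $M$ basis functions?
\end{quest}

\begin{quest}\label{Q2}
How many solutions do the unrestricted equations have, for $a$ electrons of spin up, $b$ electrons of spin down and $M$ basis functions?
\end{quest}

\begin{quest}\label{Q3}
How many solutions are there for $N$ electrons in $M$ spin-orbitals, with no condition on the spin?
\end{quest}

Question~\ref{Q1} goes back to Stanton, who obtained the upper bound $(3^M-1)/2$ in 1968 (cf.~\cite{Sta}). Fukutome took up the unrestricted equations in 1971 (cf.~\cite{Fuk}), and Kowalski and Jankowski later solved small models by homotopy continuation (cf.~\cite{KJ}). The number of real solutions varies with the molecule. To obtain a constant number one continues the energy holomorphically and counts complex solutions, as proposed by Hiscock and Thom in \cite{HT}. In this setting Burton, Gross and Thom proved that Stanton's bound is the exact answer to Question~\ref{Q1} (cf.~\cite{BGT}). They left open the unrestricted and the many-electron cases, noting that a general closed formula might be hard to obtain.

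Let us make these questions precise. For $1\leq N\leq M-1$ we set
$$X_N=\{P\in\C^{M\times M}\mid P^T=P=P^2,\ \mathrm{rank}(P)=N\}.$$
This is the homogeneous space $O_M/(O_N\times O_{M-N})$. A Hamiltonian consists of one-electron integrals $h_{ij}=h_{ji}$ and two-electron integrals $g_{ijkl}=g_{jikl}=g_{klij}$. The unrestricted energy is the function on $X_a\times X_b$ given by
\begin{equation}\label{energy}
E(P,Q)=\sum_{i,j}h_{ij}(P+Q)_{ij}+\frac12\sum_{i,j,k,l}g_{ijkl}\big((P+Q)_{ij}(P+Q)_{kl}-P_{il}P_{kj}-Q_{il}Q_{kj}\big).
\end{equation}
The spin-orbital energy is the function $E(P,0)$ on $X_N$. In both cases the Hartree--Fock equations are $dE=0$. We denote by $\HF_M(a,b)$ and $\HF_M(N)$ the numbers of their complex solutions for general $(h,g)$, that is, for $(h,g)$ outside a proper Zariski closed set.

The aim of this paper is to compute these numbers, and so to answer Questions~\ref{Q2} and~\ref{Q3}. Two special cases are related to known invariants. The number $\HF_M(1,1)$ turns out to be the Friedland--Ottaviani number of singular vector pairs of a general biquadratic form (cf.~\cite{FO}). The number $\HF_M(2)$ is the Rayleigh--Ritz degree of the Grassmannian of planes in the sense of \cite{BFHP}.

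There are two obstacles. First, the energy is not a general quadric in the entries of $P$ and $Q$. An electron does not interact with itself, and for this reason all the energies vanish on a common locus at infinity. We remove this base locus with complete quadrics. Second, we need the Chern classes of the resulting compactification. Degrees of divisors on such varieties are integrals over polytopes in a Weyl chamber, by Kazarnovskii \cite{Kaz} and Brion \cite{Bri}. Kiritchenko \cite{Kir} extended these formulas to Chern classes in the case of groups, and Brion and Joshua \cite{BJ} computed the Chern classes for symmetric varieties of minimal rank. The spaces $X_N$ are in general not of minimal rank, and the walls of the chamber contribute terms of their own. We find these terms by restricting repeatedly to boundary divisors, a procedure that comes from De Concini and Procesi \cite{DCP} and is also used in \cite{Kir}.

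\subsection{Summary}

In Section~\ref{compl} we construct the compactifications and describe their boundary strata. In Definition~\ref{rho} we attach to $X_N$ a signed measure $\rho_N$ on the chamber $\{\mu_1\geq\dots\geq\mu_r\geq0\}$, where $r=\min(N,M-N)$. It has an explicit polynomial density on each face.

In Section~\ref{equations} we prove the main theorem. For a vector $\mu$ with nonnegative entries, put
$$|\mu|=\sum_i\mu_i,\qquad \|\mu\|=\max\big(\max_i\mu_i,\ |\mu|/2\big).$$

\medskip
\noindent\textbf{Theorem~\ref{main}.} \textit{For general $(h,g)$ all solutions are nondegenerate, and
$$\HF_M(N)=\int e^{-\|\mu\|}\,d\rho_N(\mu),\qquad \HF_M(a,b)=\iint e^{-\|(\mu,\mu')\|}\,d\rho_a(\mu)\,d\rho_b(\mu').$$}
\medskip

These numbers also bound the number of isolated solutions for every Hamiltonian (Corollary~\ref{bound}).

In Section~\ref{genfun} we evaluate the integrals. Theorem~\ref{closed} expresses them through coefficients of explicit rational functions.

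In Section~\ref{asymptotics} we let the basis grow. Put
$$C_N=2^{-N}\left(\frac{9}{128}\right)^{N(N-1)/4}\prod_{j=1}^N\frac{\Gamma(j/2)}{\sqrt\pi}.$$

\medskip
\noindent\textbf{Theorem~\ref{asym}.} \textit{Fix $N\geq3$, and $a,b\geq1$ with $a+b\geq3$. As $M\to\infty$,
$$\HF_M(N)\sim \frac{C_N\,3^{NM}}{M^{N(N-1)/4}},\qquad \HF_M(a,b)\sim\frac{C_aC_b\,3^{(a+b)M}}{M^{(a(a-1)+b(b-1))/4}}.$$}
\medskip

In Section~\ref{cases} we work out small cases. For instance, four electrons with four basis functions give $\HF_4(2,2)=9156$. We end with a question on real solutions.

\section{Complete projectors}\label{compl}

\subsection{Definition and first properties}

We work over $\C$, and local statements refer to the analytic topology. Let $V=\C^M$ with its standard symmetric form. Let $S$ be the tautological bundle on $\Gr(N,V)$, and let $q$ be the restriction of the form to $S$. Sending a projector to its image identifies $X_N$ with the open set where $q$ is nondegenerate. For $1\leq j\leq r=\min(N,M-N)$, let $Z_j$ be the locus where the radical of $q$ has dimension at least $j$.

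At a point with radical $R$, the normal derivative of $q$ is the map
$$\Hom(S,V/S)\to\Sym^2R^*,\qquad \phi\mapsto(\phi\,\cdot\,,\cdot)+(\cdot\,,\phi\,\cdot).$$
It is surjective because $V/S\to R^*$ is. Hence, in a suitable local frame, $q$ is the direct sum of an identity matrix and a symmetric matrix whose entries are part of a coordinate system.

\begin{definition}
The space $Y_N$ of \emph{complete projectors} is obtained from $\Gr(N,V)$ by blowing up $Z_r$, and then the proper transforms of $Z_{r-1},\dots,Z_1$.
\end{definition}

Locally this is the classical construction of complete quadrics, multiplied by a smooth factor. We therefore have the following properties (cf.~\cite{Vai}, \cite{Lak}, \cite{DCP}).

\begin{itemize}
\item[i)] $Y_N$ is smooth and projective, and $O(V)$ acts on it. The complement of $X_N$ is a simple normal crossing divisor $D_1\cup\dots\cup D_r$, where $D_j$ is smooth, possibly disconnected, and lies over $Z_j$.
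\item[ii)] Near every point there are local equations $z_j$ of the $D_j$ and an orthogonal frame $e_1,\dots,e_N$ of $S$, such that $d_i=q(e_i,e_i)$ equals $z_iz_{i+1}\cdots z_r$ for $i\leq r$ and $1$ for $i>r$. In particular
\begin{equation}\label{localP}
P=\sum_{i=1}^N d_i^{-1}e_ie_i^T.
\end{equation}
\item[iii)] Let $n_1<\dots<n_k$. A point lying on $D_{n_1},\dots,D_{n_k}$ and on no other $D_j$ consists of three data: an isotropic flag $R_{n_1}\subset\dots\subset R_{n_k}$ with the indicated dimensions; a nondegenerate quadratic form up to scale on each successive quotient, starting with $R_{n_1}$; and a nondegenerate subspace $S/R_{n_k}$ of $R_{n_k}^\perp/R_{n_k}$ of dimension $N-n_k$.
\end{itemize}

\begin{lemma}\label{classes}
On $D_j$, the vectors $e_1,\dots,e_j$ span a well-defined isotropic subbundle $R_j$ of the trivial bundle $V$. The divisor $\sum_i\min(i,j)D_i$ restricts on $D_j$ to the class $2c_1(R_j^*)$.
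\end{lemma}

\begin{proof}
This divisor has local equation $d_1\cdots d_j$. By \eqref{localP}, the matrix $d_1\cdots d_j\wedge^jP$ is regular. On $D_j$ it equals $(e_1\wedge\dots\wedge e_j)^2$, since all other terms are divisible by $z_j$. This shows that $R_j$ does not depend on the frame, and it identifies the ideal sheaf of the divisor, restricted to $D_j$, with $(\det R_j)^{2}$. Finally, $d_1,\dots,d_j$ vanish on $D_j$, so $R_j$ is isotropic.
\end{proof}

\subsection{Two spins}

We treat Questions~\ref{Q2} and~\ref{Q3} together. In the unrestricted case we put $X=X_a\times X_b$, and we use primes for objects on the second factor. In the spin-orbital case we put $X=X_a$ with $a=N$, we set $Q=0$ and $r'=0$, and we omit everything that refers to the second factor.

The monomial valuations along the boundary of $Y_a\times Y_b$ are described by the orders $\sigma_i$ of the $d_i$ and $\tau_k$ of the $d'_k$. These fill the cone
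$$\sigma_1\geq\dots\geq\sigma_r\geq0,\qquad\tau_1\geq\dots\geq\tau_{r'}\geq0.$$
Let $Y$ be the normalized blow-up of $Y_a\times Y_b$ along the product of the ideal sheaves $(d_i,d'_k)$, for $i\leq r$ and $k\leq r'$. In the spin-orbital case $Y=Y_a$. Locally, this is the toric modification obtained by cutting the cone with the hyperplanes $\sigma_i=\tau_k$ (cf.~\cite{KKMS}).

The rays of this subdivision are indexed by the nonzero pairs $v=(j,k)$ with $0\leq j\leq r$ and $0\leq k\leq r'$. The generator of the ray $v$ has
$$\sigma_1=\dots=\sigma_j=\tau_1=\dots=\tau_k=1$$
and all other coordinates zero. We put $|v|=j+k$ and order the pairs componentwise. The cones correspond to chains, and the generators along a maximal chain form a basis of the lattice. So $Y$ is smooth and projective, and its boundary $\partial=\sum D_v$ has simple normal crossings. Two divisors $D_v$ and $D_w$ are disjoint unless $v$ and $w$ are comparable.

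A function $\varphi$ that is linear on each cone defines a divisor $[\varphi]=\sum\varphi(v)D_v$. Let $t_1\geq t_2\geq\cdots$ be the decreasing rearrangement of all the $\sigma_i$ and $\tau_k$, completed by zeros. We will need
\begin{equation}\label{HL}
H=[t_1]=\sum_vD_v,\qquad L=[t_1+t_2]=2H-\sum_{|v|=1}D_v.
\end{equation}
For $v=(j,k)$, put $s_v=\sigma_1+\dots+\sigma_j+\tau_1+\dots+\tau_k$. On $D_v$ we have the class $x_v=c_1(R_j^*)+c_1(R_k'^{\,*})$. Then $s_v(w)=\min(|v|,|w|)$ whenever $w$ is comparable with $v$, and Lemma~\ref{classes} gives
\begin{equation}\label{sv}
[s_v]|_{D_v}=2x_v.
\end{equation}

For a chain $\gamma$, let $Y_\gamma$ be the intersection of the corresponding divisors; the empty chain gives $Y$. The bundles $R_j$ and $R'_k$ define a morphism $\pi:Y_\gamma\to F_\gamma$ to a product of varieties of isotropic flags. We call $\gamma$ \emph{good} if each of its steps, starting from $(0,0)$, changes exactly one coordinate, by $1$ or by $2$. Finally we put $\cl=c(\Omega^1_Y(\log\partial))$, and
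$$\varepsilon(m,n)=\begin{cases}0&\text{if $n$ and $m-n$ are both odd,}\\ \binom{\lfloor m/2\rfloor}{\lfloor n/2\rfloor}&\text{otherwise.}\end{cases}$$

\begin{lemma}\label{strata}
For every cohomology class $\phi$ on $F_\gamma$ we have
$$\int_{Y_\gamma}\cl\cdot\pi^*\phi=e_\gamma\int_{F_\gamma}c(\Omega^1_{F_\gamma})\,\phi.$$
Here $e_\gamma=0$ unless $\gamma$ is good. If $\gamma$ is good and ends at $(j,k)$, then
$$e_\gamma=\varepsilon(M-2j,a-j)\,\varepsilon(M-2k,b-k).$$
\end{lemma}

\begin{proof}
By the residue sequence, $\cl$ restricts to the total Chern class of the logarithmic cotangent bundle of $Y_\gamma$. The map $\pi$ is equivariant for $O(V)\times O(V)$, which acts transitively on $F_\gamma$. So $\pi$ is a fibre bundle, compatibly with the boundary, and
$$\cl|_{Y_\gamma}=\pi^*c(\Omega^1_{F_\gamma})\cdot c(\Omega^1_\pi(\log)).$$
The rank of $\Omega^1_\pi(\log)$ is the dimension of the fibre, so only its top Chern class survives the pushforward. By the logarithmic Gauss--Bonnet theorem, the formula holds with $e_\gamma=(-1)^{\dim U}\chi(U)$, where $U$ is the open part of a fibre.

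The open part of $Y_\gamma$ is a torus bundle over a stratum of $Y_a\times Y_b$. The rank of the torus is the number of steps of $\gamma$ that change both coordinates. If there is such a step, then $\chi(U)=0$. Otherwise $U$ is a product of the spaces listed in iii), and we find their Euler characteristics by counting fixed points of a torus.

On nondegenerate quadratic forms in $m$ variables up to scale, the diagonal torus fixes only monomials. So the Euler characteristic is $1$ for $m=1,2$ and $0$ for $m\geq3$. On nondegenerate $n$-planes in $\C^m$, a maximal torus of $SO_m$ fixes only the sums of coordinate hyperbolic planes and, for odd $m$, possibly the line of weight zero. There are $\varepsilon(m,n)$ of these. Whenever one of these Euler characteristics is nonzero, the dimension of the space is even.
\end{proof}

\subsection{Isotropic flag varieties}

Let $c=(c_1,\dots,c_k)$ be a sequence of $1$'s and $2$'s, possibly empty. Put $n_l=c_1+\dots+c_l$ and $j=|c|=n_k$. The sequence divides $\{1,\dots,j\}$ into consecutive \emph{blocks} of sizes $c_l$. Let $\Fl_c$ be the variety of isotropic flags $R_{n_1}\subset\dots\subset R_{n_k}$ in $V$. Let $x_1,\dots,x_j$ be Chern roots of $R_j^*$, ordered so that the first $n_l$ are roots of $R_{n_l}^*$. Define
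\begin{multline}\label{kernel}
K_c(x)=\prod_{i=1}^j\frac{2x_i(1-x_i)^M}{1-2x_i}\ \prod_{i<i'}\frac{x_{i'}^2-x_i^2}{(1-x_i-x_{i'})(1+x_i-x_{i'})}\\
\times\prod_{\text{blocks }\{i,i+1\}}\frac{x_i-x_{i+1}}{1-x_i+x_{i+1}}.
\end{multline}
For a power series $\phi$ in $x_1,\dots,x_j$, we denote by $\langle\phi\rangle_c$ the coefficient of $(x_1\cdots x_j)^{M-1}$ in $K_c\,\phi$. For the empty sequence, $\langle1\rangle_c=1$.

\begin{lemma}\label{flags}
If $\phi$ is symmetric in the variables of each block, then
$$c_1\cdots c_k\int_{\Fl_c}c(\Omega^1_{\Fl_c})\,\phi=\langle\phi\rangle_c.$$
\end{lemma}

\begin{proof}
On the variety of all flags of dimensions $1,\dots,j$ in $V$, the integral of a class $\psi$ is the coefficient of $(x_1\cdots x_j)^{M-1}$ in $\psi\prod_{i<i'}(x_{i'}-x_i)$ (cf.~\cite{DP}). The isotropic flags are the zero locus of a transverse section of $\Sym^2R_j^*$, whose top Chern class is $\prod_{i\leq i'}(x_i+x_{i'})$. They map to $\Fl_c$ with one $\PP^1$ in the fibre for each block $\{i,i+1\}$, and $x_i-x_{i+1}$ has degree $2$ on this $\PP^1$.

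Let $\ell_i$ be the tautological line bundles, with $c_1(\ell_i)=-x_i$. In $K$-theory, the tangent bundle of $\Fl_c$ pulls back to
$$\Hom(R_j,V)-\Sym^2R_j^*-\sum_{i\leq i'}\Hom(\ell_{i'},\ell_i)-\sum_{\text{blocks }\{i,i+1\}}\Hom(\ell_i,\ell_{i+1}).$$
Its dual contributes the factors $(1-x_i)^M$ and all the denominators in \eqref{kernel}.
\end{proof}

\begin{definition}\label{rho}
For $|c|\leq r$, let $\mathcal W_c$ be the face of the chamber $\{\mu_1\geq\dots\geq\mu_r\geq0\}$ on which $\mu_i$ takes a common value $m_l$ on the $l$-th block, with $m_1>\dots>m_k>0$, and $\mu_i=0$ for $i>|c|$. Consider the polynomial
$$p_c(\mu)=\Big\langle\exp\Big(2\sum_{i\leq|c|}\mu_ix_i\Big)\Big\rangle_c.$$
We denote by $\rho_N$ the signed measure that equals
$$\varepsilon(M-2|c|,N-|c|)\ p_c(\mu)\ dm_1\cdots dm_k$$
on each $\mathcal W_c$, and is zero on the other faces. The empty sequence gives a point mass $\varepsilon(M,N)$ at the origin.
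\end{definition}

\section{The Hartree--Fock equations}\label{equations}

\subsection{The linear system of energies}

Let $\LL$ be the vector space of functions on $X$ spanned by the energies \eqref{energy} and the constants. Write $m_{ijkl}(P)=P_{ij}P_{kl}-P_{ik}P_{jl}$; these are the $2\times2$ minors of $P$.

\begin{lemma}\label{span}
The space $\LL$ is spanned by the constants, the entries of $P+Q$, the coefficients of the quartic form $w\mapsto(w^TPw)(w^TQw)$, and the functions
\begin{equation}\label{minors}
2m_{ijkl}(P+Q)+m_{ijkl}(P)+m_{ijkl}(Q).
\end{equation}
\end{lemma}

\begin{proof}
The quadratic part of \eqref{energy} is $\frac14\sum g_{ijkl}T_{ijkl}$, where
$$T_{ijkl}=2(P+Q)_{ij}(P+Q)_{kl}-P_{ik}P_{jl}-P_{il}P_{jk}-Q_{ik}Q_{jl}-Q_{il}Q_{jk}$$
has the same symmetries as $g$. So the quadratic parts span the same space as the $T_{ijkl}$. The difference $T_{ijkl}-T_{ikjl}$ is \eqref{minors}. The sum $T_{ijkl}+T_{ikjl}+T_{iljk}$ is a totally symmetric tensor, whose quartic form is $12(w^TPw)(w^TQw)$. These sums and differences have the same span as the $T_{ijkl}$.
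\end{proof}

In particular, the spin-orbital energies are exactly the linear combinations of the entries and the $2\times2$ minors of $P$.

\begin{lemma}\label{morse}
A general element of $\LL$ has finitely many critical points on $X$, and they are nondegenerate.
\end{lemma}

\begin{proof}
Consider first the open set where $P\neq Q$, which is all of $X$ in the spin-orbital case. Suppose that a tangent vector $(\dot P,\dot Q)$ is killed by the differentials of all elements of $\LL$. Then $\dot P+\dot Q=0$, which forces $\dot P=0$ in the spin-orbital case. In the unrestricted case, differentiating the quartic form gives
$$(w^T\dot Pw)\,(w^T(Q-P)w)=0\quad\text{for all }w,$$
so again $\dot P=\dot Q=0$. The differentials therefore span the cotangent space. The pairs consisting of a point and a function critical at that point form a smooth variety of dimension $\dim\LL$, and generic smoothness of its projection to $\LL$ gives the claim on this open set.

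If $a=b$, we must also consider the diagonal. Every $f\in\LL$ is symmetric in $P$ and $Q$, so $(P,P)$ is critical if and only if it is critical for the restriction of $f$ to the diagonal. The entries of $P+Q$ embed the diagonal. Hence the pairs $((P,P),f)$ with $df=0$ form an irreducible variety of dimension $\dim\LL$. Some pair is nondegenerate: take $g=0$, take $h$ diagonal with distinct entries, and let $P$ be a coordinate projector. So the degenerate pairs do not dominate $\LL$.
\end{proof}

The next proposition is the reason for the definition of $Y$.

\begin{proposition}\label{free}
The elements of $\LL$ are sections of $\OO_Y(L)$, and they generate it at every point.
\end{proposition}

\begin{proof}
Fix $y\in Y$. The functions $d_i$ and $d'_k$ are totally ordered by divisibility in the local ring at $y$. Let $\delta_1$ and $\delta_2$ be the two largest, so that $\delta_1\delta_2$ is a local equation of $L$. If a factor has only one electron, we set its $d_2$ equal to $1$. By \eqref{localP} and Lemma~\ref{span}, the denominators that occur in $\LL$ are $d_i$, $d'_k$, $d_id'_k$, and the products $d_id_{i'}$ and $d'_kd'_{k'}$ with distinct indices. All of them divide $\delta_1\delta_2$, which proves the first claim.

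For the second claim, the matrices $d_1P$ and $d_1'Q$ are nonzero at $y$, because the frames are linearly independent. For the same reason $d_1d_2\wedge^2P$ is nonzero at $y$ when $a\geq2$. This settles the spin-orbital case, using the entries of $P$ if $N=1$ and its minors if $N\geq2$.

In the unrestricted case, suppose first that $d_2$ divides $d'_1$ and $d'_2$ divides $d_1$. Then $\delta_1\delta_2$ is $d_1d_1'$ up to a unit. At $y$, the quartic form
$$d_1d_1'\,(w^TPw)(w^TQw)$$
is a product of two nonzero quadratic forms, so one of its coefficients is nonzero.

Otherwise, up to exchanging the spins, $d_2/d_1'$ is regular and vanishes at $y$. Then $a\geq2$, and $\delta_1\delta_2$ is $d_1d_2$ up to a unit. After multiplying \eqref{minors} by $d_1d_2$, every term that involves $Q$ vanishes at $y$. What remains is $3d_1d_2\,m_{ijkl}(P)$, which is nonzero at $y$ for some choice of indices.
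\end{proof}

\subsection{Intersection theory}

We count the critical points as zeros of a logarithmic form, as in \cite{CHKS}.

\begin{proposition}\label{chern}
The number of critical points of a general energy is $\displaystyle\int_Y\frac{\cl}{1-L}$.
\end{proposition}

\begin{proof}
Let $f\in\LL$ be general, and let $Z$ be its zero divisor as a section of $\OO_Y(L)$. By Proposition~\ref{free} and Bertini's theorem, $Z+\partial$ has simple normal crossings. The form $df/f$ is a section of $\Omega^1_Y(\log(Z+\partial))$. Its residue is $1$ along $Z$, and it is $-1$ or $-2$ along each $D_v$ by \eqref{HL}. So this section does not vanish anywhere on $Z\cup\partial$.

Since $Z$ is smooth, $f$ has no critical point on $Z\cap X$. The zeros of $df/f$ are thus exactly the critical points of $f$, and they are simple by Lemma~\ref{morse}. Their number is the top Chern number of $\Omega^1_Y(\log(Z+\partial))$. By the residue sequence, the total Chern class of this bundle is $\cl\cdot c(\OO_Z)=\cl/(1-L)$.
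\end{proof}

We can now state the main theorem.

\begin{theorem}\label{main}
Let $1\leq N,a,b\leq M-1$. For general $(h,g)$ all solutions of the Hartree--Fock equations are nondegenerate, and
$$\HF_M(N)=\int e^{-\|\mu\|}\,d\rho_N(\mu),\qquad \HF_M(a,b)=\iint e^{-\|(\mu,\mu')\|}\,d\rho_a(\mu)\,d\rho_b(\mu').$$
\end{theorem}

Let us see an example before the proof.

\begin{example}
Take $M=2$ and $a=b=1$. Since $\varepsilon(2,1)=0$ and $p_{(1)}=2$, the measure $\rho_1$ is $2\,d\mu$. We get
$$\HF_2(1,1)=4\int_0^\infty\!\!\int_0^\infty e^{-\max(\mu,\mu')}\,d\mu\,d\mu'=8.$$
Here $X$ is a two-dimensional torus, and the energy is a Laurent polynomial with Newton polygon $[-1,1]^2$. The normalized area of this polygon is indeed $8$.
\end{example}

The proof rests on the following expansion. We use the conventions $D_0=Y$, $s_0=0$ and $x_0=0$.

\begin{lemma}\label{telescope}
Let $v_0$ be either $0$ or a pair with $|v_0|=1$, and put $n_0=|v_0|$. Let $H'$ be the restriction of $[t_{n_0+1}]$ to $D_{v_0}$, and let $u\in H^*(D_{v_0},\R)$ have nonzero constant term. Then, on $D_{v_0}$,
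$$\frac{u}{u-H'}=\sum_{\gamma}\ [Y_\gamma]\prod_{l=1}^k\frac{|v_l|-|v_{l-1}|}{(|v_l|-n_0)u-2(x_{v_l}-x_{v_0})}.$$
The sum is over all chains $\gamma=(v_0<v_1<\dots<v_k)$ with $k\geq0$, and each term is pushed forward from $Y_\gamma$.
\end{lemma}

\begin{proof}
On $D_{v_0}$ we have $H'=\sum_{v>v_0}D_v$, so
\begin{equation}\label{first}
\frac u{u-H'}=1+\sum_{v>v_0}\frac{D_v}{u-H'}.
\end{equation}
Fix $v>v_0$. Compare the functions $t_{n_0+1}$ and $(s_v-s_{v_0})/(|v|-n_0)$ on a ray $w$ that is comparable with both $v_0$ and $v$. They agree if $w\leq v_0$ or $w\geq v$. If $v_0<w<v$, their difference is $(|v|-|w|)/(|v|-n_0)$. By \eqref{sv}, on $D_{v_0}\cap D_v$ we get
$$H'=\lambda_v+\sum_{v_0<w<v}\frac{|v|-|w|}{|v|-n_0}D_w,\qquad\text{where }\lambda_v=\frac{2(x_v-x_{v_0})}{|v|-n_0}.$$
Therefore, on $D_{v_0}\cap D_v$,
\begin{equation}\label{second}
\frac1{u-H'}=\frac1{u-\lambda_v}\Bigg(1+\sum_{v_0<w<v}\frac{|v|-|w|}{|v|-n_0}\cdot\frac{D_w}{u-H'}\Bigg).
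\end{equation}
We substitute \eqref{second} in \eqref{first} and repeat, always applying it to the ray introduced last. The rays decrease strictly, so the process stops and all intersections are transverse. Each chain appears exactly once, with the stated coefficient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Nondegeneracy is Lemma~\ref{morse}. To treat both cases at once, we write $\rho$ for $\rho_N$ or $\rho_a\otimes\rho_b$, and $\mu$ for the full vector of coordinates. By Proposition~\ref{chern} and \eqref{HL}, the number of solutions is
\begin{equation}\label{split}
\int_Y\frac{\cl}{1-2H}-\sum_{|v_0|=1}\int_{D_{v_0}}\frac{\cl}{(1-2H)(1-L)}.
\end{equation}
We will use the identity
\begin{equation}\label{cone}
\int_{m_1>\dots>m_k>0}e^{-\alpha_1m_1-\dots-\alpha_km_k}\,dm=\prod_{l=1}^k\frac1{\alpha_1+\dots+\alpha_l}.
\end{equation}
It holds for positive numbers $\alpha_l$, and hence for cohomology classes with positive constant term.

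\smallskip
\noindent\textbf{The first term.} Apply Lemma~\ref{telescope} with $v_0=0$ and $u$ a positive number. Multiply by $\cl$ and integrate. By Lemma~\ref{strata}, only good chains contribute.

A good chain is the same as a pair of sequences $c,c'$, together with a way of interleaving their blocks. The interleavings correspond to the possible orders of the block values, and these orders subdivide $\mathcal W_c\times\mathcal W_{c'}$ up to a set of measure zero. Take
$$\alpha_l=(|v_l|-|v_{l-1}|)u-2(x_{v_l}-x_{v_{l-1}})$$
in \eqref{cone}. We see that the product in Lemma~\ref{telescope} equals the product of the block sizes, times the integral of $\exp(-u|\mu|+2\sum\mu_ix_i)$ over the corresponding part of $\mathcal W_c\times\mathcal W_{c'}$. By Lemmas~\ref{strata} and~\ref{flags}, the chain contributes the integral of $e^{-u|\mu|}\,d\rho$ over that part. Summing over the chains,
\begin{equation}\label{laplace}
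\int_Y\cl\,\frac u{u-H}=\int e^{-u|\mu|}\,d\rho.
\end{equation}
The first term of \eqref{split} is the case $u=1/2$.

\smallskip
\noindent\textbf{The other terms.} By symmetry we may take $v_0=(1,0)$, so that $x_{v_0}=x_1$. On $D_{v_0}$ we have $H=2x_1$ and $L=2x_1+H'$. With $u=1-2x_1$ this gives
$$\frac1{(1-2H)(1-L)}=\frac1{(1-4x_1)(1-2x_1)}\cdot\frac u{u-H'}.$$
We expand the last factor by Lemma~\ref{telescope}. The good chains starting at $v_0$ correspond to the pairs $c,c'$ with $c_1=1$, together with an interleaving of all the remaining blocks. Let $\nu=|\mu|-\mu_1$ be the sum of the remaining coordinates. As before, \eqref{cone} turns the product in Lemma~\ref{telescope} into an integral over the remaining coordinates, in which $e^{-u|\mu|}$ is now replaced by $e^{-(1-2x_1)\nu}$. Moreover,
\begin{equation}\label{corner}
\frac{e^{-(1-2x_1)\nu}}{(1-4x_1)(1-2x_1)}=\int_\nu^\infty\big(e^{-(\mu_1+\nu)/2}-e^{-\mu_1}\big)e^{2\mu_1x_1}\,d\mu_1.
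\end{equation}
The condition $\mu_1>\nu$ implies that $\mu_1$ is larger than every other coordinate. So it imposes no order on the remaining blocks beyond the one they already have, and it cannot hold on a face with $c_1=2$. Using Lemmas~\ref{strata} and~\ref{flags} again, we obtain
\begin{equation}\label{cornerterm}
\int_{D_{v_0}}\frac{\cl}{(1-2H)(1-L)}=\int_{\mu_1>|\mu|/2}\big(e^{-|\mu|/2}-e^{-\mu_1}\big)\,d\rho.
\end{equation}

\smallskip
\noindent\textbf{Conclusion.} At most one coordinate of $\mu$ can exceed $|\mu|/2$, and it has to be the first coordinate of one of the two spins. Where such a coordinate exists it equals $\|\mu\|$, and elsewhere $\|\mu\|=|\mu|/2$. Substituting \eqref{laplace} and \eqref{cornerterm} in \eqref{split} therefore gives $\int e^{-\|\mu\|}\,d\rho$.
\end{proof}

\begin{corollary}\label{bound}
For every Hamiltonian $(h,g)$, the number of isolated complex solutions, counted with multiplicity, is at most $\HF_M(N)$, respectively $\HF_M(a,b)$. In particular this bounds the number of nondegenerate real solutions.
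\end{corollary}

\begin{proof}
An isolated zero of $dE$ of multiplicity $m$ splits into $m$ nondegenerate zeros under a small general perturbation of $(h,g)$.
\end{proof}

\section{Generating functions}\label{genfun}

We now carry out the integrals. For a sequence $c=(c_1,\dots,c_k)$, put
$$\bar x_l=x_1+\dots+x_{n_l},\qquad \varepsilon_c=\varepsilon(M-2|c|,N-|c|).$$
All sums below run over the sequences of $1$'s and $2$'s with $|c|\leq\min(N,M-N)$.

\begin{definition}
We define the following polynomial in $1/u$:
$$B_N(u)=\sum_c\varepsilon_c\Bigg\langle\prod_{l=1}^k\frac1{n_lu-2\bar x_l}\Bigg\rangle_{\!c}.$$
For a polynomial $\phi(u)$ in $1/u$, we define
$$G_N(\phi)=\sum_{c:\ c_1=1}\varepsilon_c\Bigg\langle\frac{\phi(1-2x_1)}{(1-2x_1)(1-4x_1)}\prod_{l=2}^k\frac1{(n_l-1)(1-2x_1)-2(\bar x_l-x_1)}\Bigg\rangle_{\!c}.$$
\end{definition}

\begin{theorem}\label{closed}
We have
\begin{align*}
\HF_M(N)&=B_N(\tfrac12)-G_N(1),\\
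\HF_M(a,b)&=B_a(\tfrac12)\,B_b(\tfrac12)-G_a(B_b)-G_b(B_a).
\end{align*}
\end{theorem}

\begin{proof}
By \eqref{cone}, we have $B_N(u)=\int e^{-u|\mu|}\,d\rho_N$. So \eqref{laplace} at $u=1/2$ gives the first term of each formula. In \eqref{cornerterm}, we integrate over $\mu_1$ by \eqref{corner}. Integrating over the coordinates of the second spin then gives the factor $B_b(1-2x_1)$, or $1$ in the spin-orbital case. Integrating over the remaining coordinates of the first spin gives the product over $l\geq2$, by \eqref{cone}. Hence \eqref{cornerterm} equals $G_a(B_b)$, respectively $G_N(1)$.
\end{proof}

\begin{remark}\label{checks}
The proof of Proposition~\ref{chern} applies on $Y_N$ to general linear and general quadratic functions of $P$, with $H$ and $2H$ in place of $L$. So $B_N(1)=\binom MN$, the number of $N$-planes invariant under a general symmetric matrix. This is a useful check on computations.

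By Lemma~\ref{span}, the energies restrict to all quadratic functions on the diagonal of $X_a\times X_a$. So exactly $\HF_M(a,a)-B_a(\frac12)$ solutions break the spin symmetry, in the sense that $P\neq Q$.
\end{remark}

\section{Asymptotics}\label{asymptotics}

We fix $N$ and let $M\to\infty$, so that $r=N$. Put $\mu_0=8M/3$, and use the coordinates $\nu_i=(\mu_i-\mu_0)/\sqrt M$ on the chamber.

\begin{proposition}\label{clt}
In the coordinates $\nu$, the measures $3^{-NM}M^{N(N-1)/4}e^{-|\mu|/2}\rho_N$ converge in total variation to the measure on $\{\nu_1>\dots>\nu_N\}$ with density
\begin{equation}\label{limit}
\prod_{i<i'}\frac9{64}(\nu_i-\nu_{i'})\ \prod_{i=1}^N\frac3{16\sqrt\pi}\,e^{-9\nu_i^2/64}.
\end{equation}
This measure has total mass $C_N$.
\end{proposition}

\begin{proof}
The positive constants $C$ and $\kappa$ below depend only on $N$. Put $y(x)=(1-x)/x$ and $A_c=K_c/\prod_i(1-x_i)^M$. The function $A_c$ does not depend on $M$. For $j=|c|$, Cauchy's formula gives
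\begin{equation}\label{cauchy}
e^{-|\mu|/2}p_c(\mu)=\oint\!\cdots\!\oint A_c(x)\prod_{i=1}^jy(x_i)^Me^{2\mu_i(x_i-1/4)}\,\frac{dx_i}{2\pi\sqrt{-1}}.
\end{equation}

For $\eta>1$, the curve $|y|=\eta$ is the circle
$$x=\frac1{1+\eta}+\frac{\eta}{\eta^2-1}\big(e^{\sqrt{-1}\,\theta}-1\big),\qquad|\theta|\leq\pi,$$
and it surrounds the origin. On the closed discs bounded by the circles with $\eta=3$, we have $\mathrm{Re}\,x_i\leq1/4$ and $|x_i-x_{i'}|\leq3/4$. So $A_c$ is holomorphic near their product. We may therefore integrate $x_i$ over the circle with $\eta=3e^{t}$, for any $t$ with $|t|\leq t_0$, where $t_0$ is small and fixed. On this circle
$$\big|y(x_i)^Me^{2\mu_i(x_i-1/4)}\big|\leq3^M\exp\Big(-\tfrac38\,t(\mu_i-\mu_0)+C\mu_it^2-\kappa\mu_i\theta^2\Big).$$

We choose $t$ separately for each $i$, with the sign of $\mu_i-\mu_0$.
\begin{itemize}
\item If $|\mu_i-\mu_0|>M$, take $|t|=t_0$. Since $\mu_i\leq4|\mu_i-\mu_0|$, the bound is at most $3^Me^{-\kappa|\mu_i-\mu_0|}$ when $t_0$ is small enough.
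\item If $|\mu_i-\mu_0|\leq M$, take $|t|=M^{-1/2}$. The bound is at most $C\,3^Me^{-3|\nu_i|/8-\kappa M\theta^2}$, and on the circle $|x_i-1/4|\leq C(|\theta|+M^{-1/2})$.
\end{itemize}

Since $\varepsilon_c\leq M^N$, the faces with $j<N$ have total variation at most $3^{(N-1)M}M^C$ for the measure $e^{-|\mu|/2}\rho_N$. Now let $j=N$, so that $\varepsilon_c=1$. The region where some $|\mu_i-\mu_0|$ exceeds $M$ has total variation at most $C\,3^{NM}e^{-\kappa M}$. In the remaining region we use $|A_c|\leq C\prod_{i<i'}|x_i-x_{i'}|$ and integrate over the angles, which gives
\begin{equation}\label{dominate}
e^{-|\mu|/2}|p_c(\mu)|\leq C\,3^{NM}M^{-N/2-N(N-1)/4}\,e^{-\frac38\sum|\nu_i|}.
\end{equation}
Integrating over a face of dimension $k$ contributes a factor $M^{k/2}$. So every face is negligible except the open one, $c=(1,\dots,1)$.

On the open face, fix $\nu$ and take $t=0$ in \eqref{cauchy}. Rescale the angles so that
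$$x_i=\tfrac14+\sqrt{-1}\,\xi_iM^{-1/2}+O(\xi_i^2/M).$$
We have
$$\log\frac{y(x)}3=-\frac{16}3\Big(x-\frac14\Big)+\frac{64}9\Big(x-\frac14\Big)^2+\cdots,$$
and $A_c/\prod_{i<i'}(x_{i'}-x_i)$ takes the value $1$ at $(\frac14,\dots,\frac14)$. By dominated convergence, the product of \eqref{cauchy} with $3^{-NM}M^{N/2+N(N-1)/4}$ tends to
$$\int_{\R^N}\prod_{i<i'}\sqrt{-1}\,(\xi_{i'}-\xi_i)\ \prod_i e^{-64\xi_i^2/9+2\sqrt{-1}\,\nu_i\xi_i}\,\frac{d\xi_i}{2\pi}.$$
Completing the squares, and using that the Vandermonde determinant is harmonic, we find that this equals \eqref{limit}. The bound \eqref{dominate} upgrades the pointwise convergence to convergence in total variation.

Finally, for independent standard Gaussians $g_1,\dots,g_N$, Mehta's integral (cf.~\cite{Meh}, Chapter~17) gives
$$\mathbb E\prod_{i<i'}|g_i-g_{i'}|=N!\prod_{j=1}^N\frac{\Gamma(j/2)}{\sqrt\pi}.$$
Each Gaussian factor in \eqref{limit} is one half of a normal density of variance $32/9$. So the total mass is $C_N$.
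\end{proof}

\begin{theorem}\label{asym}
Fix $N\geq3$, and $a,b\geq1$ with $a+b\geq3$. As $M\to\infty$,
$$\HF_M(N)\sim \frac{C_N\,3^{NM}}{M^{N(N-1)/4}},\qquad \HF_M(a,b)\sim\frac{C_aC_b\,3^{(a+b)M}}{M^{(a(a-1)+b(b-1))/4}}.$$
\end{theorem}

\begin{proof}
By Theorem~\ref{main}, we have to integrate $e^{|\mu|/2-\|\mu\|}$ against $e^{-|\mu|/2}\rho$. This function takes values in $(0,1]$. There are at least three coordinates, so for fixed $\nu$ and large $M$ none of them exceeds $|\mu|/2$, and the function equals $1$. We conclude by Proposition~\ref{clt}, applied to each spin.
\end{proof}

\section{Small cases}\label{cases}

\subsection{Two electrons}

For $a=b=1$ we have $L=2x+2x'$, where $x$ and $x'$ are the hyperplane classes on $\PP^{M-1}\times\PP^{M-1}$. We expand
$$\frac1{1-2x-2x'}=\sum_{j\geq0}\frac{(2x)^j}{(1-2x)^{j+1}}\cdot\frac{(2x')^j}{(1-2x')^{j+1}}.$$
Each factor contributes $(1-x)^M/(1-2x)$ to $\cl$. The substitution $y=(1-x)/x$ shows that the coefficient of $x^{M-1}$ in $(1-x)^M(2x)^j/(1-2x)^{j+2}$ is $2^j\binom M{j+1}$. So Proposition~\ref{chern} gives
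\begin{equation}\label{two}
\HF_M(1,1)=\sum_{j=0}^{M-1}4^j\binom M{j+1}^2.
\end{equation}
This is the number found in \cite{FO} for a general biquadratic form. The same computation gives $B_1(\frac12)=(3^M-1)/2$, which by Remark~\ref{checks} recovers the theorem of \cite{BGT}.

\subsection{Four and five basis functions}

Put $w=1/u$. For a polynomial $\phi$ in $1/u$, write
$$\frac{\phi(1-2x)}{(1-2x)(1-4x)}=\sum_i\phi_ix^i.$$

Let $M=4$. The measure $\rho_1$ has density $4(\mu-1)^2$. The measure $\rho_2$ has mass $2$ at the origin, density $16m-8$ on the wall $\mu_1=\mu_2=m$, and density $8((\mu_1-1)^2-\mu_2^2)$ on the open face. We get
\begin{align*}
B_1&=8w^3-8w^2+4w,&G_1(\phi)&=2\phi_2-4\phi_1+4\phi_0,\\
B_2&=12w^4-12w^3+8w^2-4w+2,&G_2(\phi)&=4\phi_2-8\phi_0.
\end{align*}
For example, $B_2(\frac12)=122$. For $\phi=B_2$ we have $\phi_0=6$ and $\phi_2=728$, so $G_2(B_2)=2864$ and
$$\HF_4(2,2)=122^2-2\cdot2864=9156.$$

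For $M=5$ we get
\begin{align*}
B_1&=16w^4-24w^3+16w^2-4w+1,\\
B_2&=40w^6-80w^5+92w^4-68w^3+32w^2-8w+2,\\
G_1(\phi)&=2\phi_3-6\phi_2+8\phi_1-4\phi_0,\\
G_2(\phi)&=6\phi_3+6\phi_2+16\phi_1-44\phi_0.
\end{align*}
Theorem~\ref{closed} then gives the following table. Its second row agrees with \eqref{two}.
$$\begin{array}{|c|c|c|c|}\hline
&M=3&M=4&M=5\\\hline
\HF_M(2)&3&18&102\\
\HF_M(1,1)&61&480&3881\\
\HF_M(2,1)&61&2296&73982\\
\HF_M(2,2)&61&9156&864404\\\hline
\end{array}$$

\subsection{Further questions}

Our results count complex solutions, and for real solutions they give only the upper bound of Corollary~\ref{bound}. This bound is sometimes attained. For $M=4$ and $N=2$, split a unit $2$-vector into its self-dual and anti-self-dual parts. This identifies the real points of $X_2$ with $(S^2\times S^2)/\pm1$, and the energies with the quadratic forms in $(\xi,\xi')\in\R^3\oplus\R^3$. The sum of a general quadratic form in $\xi$ and one in $\xi'$ has $6\cdot6/2=18$ nondegenerate real critical points, and $\HF_4(2)=18$. We do not know the answer in general.

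\begin{quest}
For which $M,a,b$ is there a real Hamiltonian whose $\HF_M(a,b)$ solutions are all real?
\end{quest}

\end{document}
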